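\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,mathtools,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\hD}{\widehat\Delta}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Span}{Span}

\begin{document}
\title{Classification of detropicalizations for marked chain-order polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52B20; Secondary 06A07, 14M15, 14M25}
\keywords{polyptych lattice, detropicalization, marked chain-order polytope, toric degeneration, Cox ring}

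\begin{abstract}
The transfer maps of a marked poset define a polyptych lattice. For a special class of posets, Fujita--Higashitani constructed one detropicalization of it. We determine all of its detropicalizations for every finite marked poset, and show that their isomorphism classes form an algebraic torus of explicit dimension. We also compute the Cox rings of their compactifications. For Gelfand--Tsetlin posets the detropicalization is unique, and in rank at least $7$ no enlargement of the polyptych lattice with a strict dual produces the flag variety from the Gelfand--Tsetlin polytope.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Marked chain-order polytopes, due to Fang--Fourier \cite{FF} and Fang--Fourier--Litza--Pegel \cite{FFLP}, interpolate between the order polytope and the chain polytope of a marked poset. Any two of them are related by a piecewise-affine transfer map. For the Gelfand--Tsetlin poset of type $A$, each of them is a Newton--Okounkov body of the flag variety and gives a toric degeneration of it, by Fujita \cite{Fuj} and Makhlin \cite{Mak}.

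Escobar--Harada--Manon \cite{EHM} introduced polyptych lattices in order to treat such families of degenerations simultaneously. The algebraic input of their theory is a \emph{detropicalization}, which plays the role of the Laurent polynomial ring. Fujita--Higashitani \cite{FH} formed a polyptych lattice $\M$ from the transfer maps. They considered graded posets satisfying a condition $(\spadesuit)$, which requires consecutive ranks to be joined by zigzags. For these they gave one detropicalization, showed that it is factorial and nonsingular, and showed that its compactification has a polynomial Cox ring. Other existence results appear in \cite{CEHM, EHM, EHM2}. The closest classification result known to us is that of Oda \cite{Oda}, which builds on \cite{CEHM} and treats lattices of rank two with two charts, together with their Cox rings. In this paper we classify the detropicalizations of $\M$ with no condition on the poset.

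We now fix the notation needed for the statements. Let $\Bbbk$ be an algebraically closed field of characteristic $0$. Let $\Pi$ be a finite poset, let $\Pi^*$ be a set of marked elements containing all minimal and maximal ones, and put $P=\Pi\setminus\Pi^*$. For $p\in P$, let $L(p)\subseteq P\sqcup\{*\}$ be the set of elements covered by $p$, with every marked element replaced by the symbol $*$. For $x\in\R^P$ we set $x_*=0$ and
\[
m_L(x)=\max_{q\in L}x_q,\qquad \alpha_p(x)=x_p-m_{L(p)}(x).
\]
For $C\subseteq P$, let $\mu_C$ replace $x_p$ by $\alpha_p(x)$ for all $p\in C$. The polyptych lattice $\M$ of \cite{FH} is the set $\Z^P$ with the charts $\mu_C$.

Let $\cL$ be the collection of the distinct sets $L(p)$ with at least two elements, and put $S_L=\{p\mid L(p)=L\}$ for $L\in\cL$. For nonempty $B\subseteq S_L$ write $L(B)=L$ and
\[
\cF(B)=\{F\subseteq P\mid L(p)\subseteq F\text{ for all }p\in F\setminus B\}.
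\]
The family $\cF_L=\cF(S_L)$ is closed under unions, so it has a largest member $D_L$. Choose scalars $c=(c_{L,F})_{L\in\cL,\,F\in\cF_L}$ in $\Bbbk^\times$ with $c_{L,\emptyset}=1$. The equations
\begin{equation}\label{eq:def}
\theta_x=T^{-x}\prod_{L\in\cL}f_L^{\,m_L(x)}\quad(x\in\Z^P),\qquad
f_L=\sum_{F\in\cF_L}c_{L,F}\,\theta_{-\one_F}
\end{equation}
define elements of $\Bbbk(T_p\mid p\in P)$ recursively, where $\one_F$ is the indicator vector of $F$. Let $A_c$ be the linear span of the $\theta_x$. Finally, call $p\in P$ \emph{branched} if $|L(p)|\ge2$, or if $L(p)=\{q\}$ with $q\in P$ branched. As in \cite{Oda}, detropicalizations are understood to be finitely generated over $\Bbbk$.

\begin{thm}[see Section \ref{s:class}]\label{t:1}
For every $(\Pi,\Pi^*)$, the following statements hold.
\begin{enumerate}
\item Each $A_c$ is a detropicalization of $\M$ with convex adapted basis $\{\theta_x\}$.
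\item Every detropicalization of $\M$ is isomorphic to some $A_c$. In particular it has a convex adapted basis, and this basis is unique up to scalars.
\item $A_c$ and $A_{c'}$ are isomorphic as detropicalizations if and only if there is $t\in(\Bbbk^\times)^P$ with $c'_{L,F}=c_{L,F}\prod_{p\in F}t_p$ for all $L,F$. Hence the isomorphism classes form a torus of dimension
\[
\delta=\sum_{L\in\cL}(|\cF_L|-1)-\Bigl|\bigcup_{L\in\cL}D_L\Bigr|.
\]
\item The detropicalization is unique if and only if $p\mapsto L(p)$ is injective on branched elements.
\end{enumerate}
\end{thm}

Factoriality and nonsingularity are governed by the bipartite graph $\Gamma_\Pi$ that joins each $L\in\cL$ to its elements in $P\sqcup\{*\}$.

\begin{thm}[see Section \ref{ss:ufd}]\label{t:2}
If $\Gamma_\Pi$ is a forest, then for general $c$ the ring $A_c$ is a UFD and $\Spec A_c$ is nonsingular. If $\Gamma_\Pi$ has a cycle, then no detropicalization of $\M$ is a UFD; if moreover $\Pi$ is graded, then all of them are singular.
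\end{thm}

For the remaining results, we keep the standing assumptions of \cite{FH} other than $(\spadesuit)$:
\begin{enumerate}
\item[$(\dagger)$] $\Pi$ is graded, $\lambda\in\Z^{\Pi^*}$ is a marking, and $u$ is an interior lattice point of the marked order polytope such that $(u,\lambda)\in\Z^\Pi$ is constant on each rank.
\end{enumerate}
Let $\hD$ be the marked order polytope translated by $-u$. The polytopes $\mu_C(\hD)$ are translates of the marked chain-order polytopes \cite[Section 3.1]{FH}. Put
\begin{equation}\label{eq:X}
R_c=\bigoplus_{k\ge0}\Span\{\theta_x\mid x\in k\hD\cap\Z^P\}\,\tau^k,\qquad X_c=\Proj R_c.
\end{equation}
Let $P^\top$ be the set of $p\in P$ covered by a marked element. In Section \ref{ss:cox} we factor the $f_L$, and thereby cut the sets $S_L$ into a collection $\cB$ of blocks. For general $c$, the blocks are the sets $S_L$ themselves.

\begin{thm}[see Section \ref{s:comp}]\label{t:3}
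Assume $(\dagger)$, and let $c$ be arbitrary.
\begin{enumerate}
\item $X_c$ is a normal projective compactification of $\Spec A_c$. For every $C\subseteq P$, it has $\mu_C(\hD)$ as a Newton--Okounkov body and degenerates flatly to the toric variety of $\mu_C(\hD)$.
\item The class group of $X_c$ is free of rank $|P^\top|+\sum_{B\in\cB}(|L(B)|-1)$, and the Cox ring is the complete intersection given by the $|\cB|$ equations \eqref{eq:cox}. The variety $X_c$ is toric if and only if the linear parts of these equations are linearly independent.
\item If every block is a singleton, as happens for all $c$ under $(\spadesuit)$, then $X_c$ is the toric variety of the marked order polytope.
\end{enumerate}
\end{thm}

In general the $X_c$ are not toric, and the number of their moduli can be exponential in $|P|$ (Example \ref{ex:moduli}). For Gelfand--Tsetlin posets, one would like to obtain the flag variety, by changing the detropicalization or by adding charts to $\M$. Our last theorem excludes the first option, and for $n\geq7$ also the second (see Remark \ref{r:enlarge}). We write $x+_Cy=\mu_C^{-1}(\mu_C(x)+\mu_C(y))$.

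\begin{thm}[see Section \ref{s:GT}]\label{t:4}
Let $\Pi$ be the Gelfand--Tsetlin poset of type $A_n$ or $C_n$, and assume $(\dagger)$.
\begin{enumerate}
\item $\M$ has exactly one detropicalization, and $X_c$ is the toric variety of the Gelfand--Tsetlin polytope.
\item Let $n\ge7$, and let $R$ be a commutative graded $\Bbbk$-algebra such that each $R_k$ has a basis $\{\theta_{k,x}\mid x\in k\hD\cap\Z^P\}$. Suppose that for every $C$ there is a linear form $l_C\colon\Z^P\to\Z$ such that, for all basis elements,
\[
\theta_{k,x}\theta_{k',y}\in\Bbbk^\times\theta_{k+k',x+_Cy}+\Span\{\theta_{k+k',z}\mid l_C\mu_C(z)>l_C\mu_C(x)+l_C\mu_C(y)\}.
\]
Then $\Proj R$ is singular. In particular, it is not a flag variety.
\end{enumerate}
\end{thm}

The bound $n\ge7$ comes from the proof and may not be optimal.

Section \ref{s:def} recalls the notions that we use from \cite{EHM}. Section \ref{s:class} contains the classification, and Section \ref{s:comp} treats compactifications and Cox rings. Gelfand--Tsetlin posets are the subject of Section \ref{s:GT}.

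\section{Basic notions on polyptych lattices}\label{s:def}

We follow \cite{EHM} and \cite[Section 2]{FH}. A \emph{point} of $\M$ is a positively homogeneous function $\varphi\colon\Z^P\to\Z$ with
\[
\varphi(x)+\varphi(y)=\min_C\varphi(x+_Cy)\qquad\text{for all }x,y.
\]
The semialgebra $S_\M$ consists of $\infty$ and the expressions $\bigoplus_{x\in S}x$ with $S\subset\Z^P$ finite and nonempty. Two expressions are equal when their sets lie in the same half-spaces $\{\varphi\ge a\}$, where $\varphi$ is a point and $a\in\Z$. The product is determined by $x\star y=\bigoplus_C(x+_Cy)$. Thus we may identify $\bigoplus_{x\in S}x$ with the function $\varphi\mapsto\min_{x\in S}\varphi(x)$ on points. Then $\oplus$ and $\star$ become the pointwise minimum and sum.

A \emph{valuation} on a $\Bbbk$-algebra $A$ is a map $\nu\colon A\to S_\M$ such that
\[
\nu(fg)=\nu(f)+\nu(g),\qquad \nu(f+g)\ge\min\{\nu(f),\nu(g)\},\qquad \nu(af)=\nu(f)\ \ (a\in\Bbbk^\times),
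\]
and $\nu^{-1}(\infty)=\{0\}$. A \emph{detropicalization} is a finitely generated $\Bbbk$-domain of dimension $|P|$ with a valuation whose image contains every $x\in\Z^P$. Isomorphisms are required to preserve $\nu$. The definition in \cite{EHM} asks only that $A$ be Noetherian, which would also admit $A\otimes_\Bbbk K$ for every field extension $K$. A basis of $A$ is \emph{convex adapted} if $\nu$ maps it into $\Z^P$ and $\nu(\sum a_ib_i)=\bigoplus\nu(b_i)$ for distinct basis elements $b_i$ and $a_i\ne0$.

\section{Case of arbitrary marked posets}\label{s:class}

\subsection{Spaces of points}

The element $z=x+_Cy$ satisfies
\begin{equation}\label{eq:box}
z_p\le x_p+y_p,\qquad \alpha_p(z)\ge\alpha_p(x)+\alpha_p(y)\qquad(p\in P).
\end{equation}
By definition, the first is an equality for $p\notin C$ and the second for $p\in C$. If the first inequality is known on $L(p)$, then either equality at $p$ implies the other inequality at $p$. So \eqref{eq:box} follows by induction along the poset. Induction along the poset also gives
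\begin{equation}\label{eq:sep}
z_p\le x_p\text{ and }\alpha_p(z)\ge\alpha_p(x)\text{ for all }p\quad\Longrightarrow\quad z=x.
\end{equation}
Write $[a]_+=\max\{a,0\}$, and for $v\in\R^P$ put
\[
\varphi_v(x)=\sum_{p\in P}\bigl([v_p]_+\alpha_p(x)-[-v_p]_+x_p\bigr)=\langle v,\mu_{C(v)}(x)\rangle,\qquad C(v)=\{p\mid v_p>0\}.
\]

\begin{prop}
The points of $\M$ are the functions $\varphi_v$ with $v\in\Z^P$.
\end{prop}

\begin{proof}
These functions are points by \eqref{eq:box}. Conversely, let $\varphi$ be a point and let $r$ be maximal in $P$. Since $x+_Cke_r=x+ke_r$ for all $C$, we have $\varphi(x+ke_r)=\varphi(x)+kv_r$ with $v_r=\varphi(e_r)$. Put $\rho=\varphi_{v_re_r}$. Then $\varphi-\rho$ is independent of $x_r$. For $C\subseteq P\setminus\{r\}$, the elements $x+_Cy$ and $x+_{C\cup\{r\}}y$ agree away from $r$, and the smaller of their $\rho$-values is $\rho(x)+\rho(y)$. Hence $\varphi-\rho$ is a point for the poset in which $r$ is marked as well, and we conclude by induction on $|P|$.
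\end{proof}

Elements of $S_\M\setminus\{\infty\}$ are therefore functions $v\mapsto\min_{x\in S}\varphi_v(x)$. These are continuous and positively homogeneous on $\R^P$, so relations among them may be tested on $\Z^P$ or on any dense set. We write $\nu_v(f)$ for the value of $\nu(f)$ at $v$. Call $v$ \emph{generic} if its entries are linearly independent over $\mathbb Q$. In that case $\varphi_v$ is injective on $\Z^P$.

For nonempty $B\subseteq S_L$ put $\omega_B(v)=-\sum_{p\in B}[v_p]_+$, and let $\omega_L=\omega_{S_L}$. Since $\varphi_v(-e_q)=-v_q+\sum_{L(p)=\{q\}}[v_p]_+$, we have
\begin{equation}\label{eq:phi}
\varphi_v(x)=-\sum_{q\in P}x_q\varphi_v(-e_q)+\sum_{L\in\cL}m_L(x)\,\omega_L(v).
\end{equation}

\begin{lem}\label{l:omega}
For $x\in\Z^P$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\varphi_v(x)\ge\omega_B(v)$ for all $v$;
\item[(ii)] $x_p\le0$ and $\alpha_p(x)\ge-(\one_B)_p$ for all $p$;
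\item[(iii)] $x=-\one_F$ with $F\in\cF(B)$.
\end{enumerate}
Moreover $\omega_B=\bigoplus_{F\in\cF(B)}(-\one_F)$, and no term can be omitted.
\end{lem}

\begin{proof}
Conditions (i) and (ii) are equivalent by the formula for $\varphi_v$. A path $p=p_0,p_1,\dots,*$ with $p_{i+1}\in L(p_i)$ meets the antichain $B$ at most once, so (ii) forces $x_p\ge-1$. For $x=-\one_F$, condition (ii) is the definition of $\cF(B)$.

Let $v$ be generic and $C=C(v)$. Define $F\in\cF(B)$ recursively by declaring that $p\in F$ if and only if $p\in C$ and either $p\in B$ or $L(p)\subseteq F$. Then $\mu_C(-\one_F)=-\one_{B\cap C}$, so $\varphi_v(-\one_F)=\omega_B(v)$, and no other lattice point takes this value. If $C\in\cF(B)$, then $F=C$. So every member of $\cF(B)$ is needed.
\end{proof}

Put $d_L(x,y)=m_L(x)+m_L(y)-m_L(x+y)\ge0$. For $L\in\cL$, let $h(L)$ be the maximal length of a chain of $\Pi$ ending at an unmarked element of $L$.

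\begin{lem}\label{l:sets}
Let $L\in\cL$.
\begin{enumerate}
\item Every element of $D_L$ is greater than every unmarked element of $L$. Hence $L\cap D_L=\emptyset$, and $h(L')>h(L)$ whenever $L'\in\cL$ meets $D_L$.
\item If $L'\in\cL\setminus\{L\}$ meets $L$, then $D_L\cap D_{L'}=\emptyset$.
\item For distinct $q,q'\in L$, there are $x,y\in\Z^P$ such that, for all $L'\in\cL$ and $F\subseteq D_L$,
\[
d_{L'}(x,y)=\begin{cases}1&\text{if }\{q,q'\}\subseteq L'\subseteq L,\\0&\text{otherwise,}\end{cases}\qquad d_{L'}(x+y,-\one_F)=0.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The minimal elements of $D_L$ belong to $S_L$.

(2) Let $p$ be minimal in $D_L\cap D_{L'}$. By minimality $p\in S_L\cup S_{L'}$, say $p\in S_L$. Then $p\notin S_{L'}$, so $L=L(p)\subseteq D_{L'}$. Thus $L'$ meets $D_{L'}$, contrary to (1).

(3) The functions $d_{L'}$ make sense on $\Z^{P\sqcup\{*\}}$ and do not change when a constant vector is added to an argument. So we may ignore the requirement $x_*=y_*=0$. Put $U=L\cup D_L$, $x=-\one_{U\setminus\{q\}}$ and $y=-\one_{U\setminus\{q'\}}$. Then $d_{L'}(x,y)$ is $1$ if $\{q,q'\}\subseteq L'\subseteq U$, and $0$ otherwise. Such an $L'$ misses $D_L$ by (1), because its unmarked elements form an antichain containing $q$ or $q'$. The second equality holds because $x+y$ takes its minimum value at every element of $F$.
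\end{proof}

\subsection{Adapted bases}

Our induction will change the ground field. Let $K$ be any field. A \emph{based algebra} over $K$ is a commutative $K$-algebra with a basis $\{\theta_x\}_{x\in\Z^P}$ for which $\nu(\sum a_x\theta_x)=\bigoplus_{a_x\ne0}x$ is a valuation. This is equivalent to the following two conditions on all products $\theta_x\theta_y$:
\begin{enumerate}
\item[(A)] every $\theta_z$ occurring in $\theta_x\theta_y$ satisfies \eqref{eq:box};
\item[(B)] $\theta_{x+_Cy}$ occurs in $\theta_x\theta_y$ for every $C$.
\end{enumerate}
Indeed, evaluating $\nu(\theta_x\theta_y)$ at $v=\pm e_p$ gives (A), and evaluating at generic $v$ gives (B). Conversely, (A) and (B) make $\theta_{x+_{C(v)}y}$ the unique $\varphi_v$-lowest term of $\theta_x\theta_y$ for generic $v$, so $\nu_v(fg)=\nu_v(f)+\nu_v(g)$.

For fixed $C$, the coefficients in (B) form a symmetric $2$-cocycle on a free abelian group, and hence a coboundary. So we can rescale the basis to make them all $1$. If this has been done for $C=\emptyset$, we call the basis \emph{normalized}. Two normalizations differ by a character of $\Z^P$.

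\begin{prop}\label{p:basis}
Every detropicalization $(A,\nu)$ of $\M$ is a based algebra over $\Bbbk$ with valuation $\nu$. The elements of value $x$ are the nonzero multiples of $\theta_x$.
\end{prop}

\begin{proof}
Choose $\theta_x$ with $\nu(\theta_x)=x$, and fix a generic $v$. The real valuation $\nu_v$ has rational rank $|P|=\operatorname{trdeg}_\Bbbk A$. By Abhyankar's inequality its residue field is $\Bbbk$; compare \cite{KM}.

For $f\ne0$, let $\Omega$ be the set of $x$ with $x\ge\nu(f)$ in $S_\M$. It is finite, since all $x_p$ are bounded above and all $\alpha_p(x)$ are bounded below on it. There are $x\in\Omega$ and $a\in\Bbbk$ with $\nu_v(f-a\theta_x)>\nu_v(f)$, and we still have $\nu(f-a\theta_x)\ge\nu(f)$. Repeating this at most $|\Omega|$ times expresses $f$ in the $\theta_x$.

For every generic $v$ the numbers $\nu_v(\theta_x)$ are distinct. This gives linear independence and the formula for $\nu$. The last assertion follows from \eqref{eq:sep}.
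\end{proof}

\subsection{Construction of detropicalizations}

The $f_L$ in \eqref{eq:def} are analogues of the wall-crossing functions of cluster theory \cite{GHKK}.

\begin{prop}\label{p:exist}
Over any field $K$, the space $A_c$ is a finitely generated based algebra of dimension $|P|$, and its basis $\{\theta_x\}$ is normalized.
\end{prop}

\begin{proof}
The formula for $\theta_{-\one_F}$ reads $T^{\one_F}\prod_{L'\subseteq F}f_{L'}^{-1}$. By Lemma \ref{l:sets}(1), the formula for $f_L$ therefore involves only $f_{L'}$ with $h(L')>h(L)$. For generic $v$, let $\nu_v$ be the monomial valuation with $\nu_v(T_p)=\varphi_v(-e_p)$. Suppose that $\nu_v(f_{L'})=\omega_{L'}(v)$ whenever $h(L')>h(L)$. By \eqref{eq:phi}, the terms of $f_L$ have the distinct values $\varphi_v(-\one_F)$. So $f_L\ne0$, and $\nu_v(f_L)=\omega_L(v)$ by Lemma \ref{l:omega}. By descending induction, \eqref{eq:def} is well defined and $\nu_v(\theta_x)=\varphi_v(x)$ for all $x$. It follows that the $\theta_x$ are linearly independent and that $\nu_v(\sum a_x\theta_x)=\min_{a_x\neq0}\varphi_v(x)$.

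Next, we have
\begin{equation}\label{eq:prod}
\theta_x\theta_y=\theta_{x+y}\prod_{L\in\cL}f_L^{\,d_L(x,y)}.
\end{equation}
For $F\in\cF_L$, the number $d_{L'}(x,-\one_F)$ vanishes unless $L'$ meets $F$, and then $h(L')>h(L)$. Descending induction on $h(L)$ now shows that $f_LA_c\subseteq A_c$. By \eqref{eq:prod}, $A_c$ is a ring, and so a based algebra. The basis is normalized because $\nu_v(f_L-1)>0$ when all $v_p<0$.

Finitely many rational cones on which all $m_L$ are linear cover $\R^P$, and $\theta_x\theta_y=\theta_{x+y}$ on each of them. So $A_c$ is finitely generated by Gordan's lemma. It contains every $T_p=\theta_{-e_p}$, and hence has dimension $|P|$.
\end{proof}

\subsection{Classification of detropicalizations}

\begin{prop}\label{p:class}
Let $A$ be a based algebra over a field $K$ with a normalized basis. Then, for some $c$ with entries in $K^\times$, there is an isomorphism $A\simeq A_c$ matching the bases.
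\end{prop}

\begin{proof}
We use induction on $|P|$, for all fields at once. The case $P=\emptyset$ is trivial. Put $T_p=\theta_{-e_p}$. Let $r$ be maximal in $P$, and put $P'=P\setminus\{r\}$ and $L_0=L(r)$. We regard $P'$ as the set of unmarked elements after marking $r$, and $\Z^{P'}$ as a sublattice of $\Z^P$. No $m_L$ depends on $x_r$.

\emph{Step 1: passage to $K(T_r)$.} By (A) and \eqref{eq:sep}, $\theta_x\theta_{ke_r}=\theta_{x+ke_r}$. Hence $A$ is free over $K[T_r^{\pm1}]$ on $\{\theta_x\}_{x\in\Z^{P'}}$. For $x,y\in\Z^{P'}$ write
\[
\theta_x\theta_y=\sum_{z\in\Z^{P'}}g_{xy}^z\,\theta_z .
\]
Condition (A) at $p=r$ says that $g^z_{xy}$ is a polynomial in $T_r$ of degree at most $m_{L_0}(x)+m_{L_0}(y)-m_{L_0}(z)$. Suppose that $z=x+_Cy$ with $C\subseteq P'$. Then (B), for $C$ and for $C\cup\{r\}$, says that $g^z_{xy}$ has nonzero constant term and exactly this degree. In particular, $A'=A\otimes_{K[T_r^{\pm1}]}K(T_r)$ is a based algebra for $P'$ over $K(T_r)$.

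Normalize its basis as $\theta'_x=\theta_x/\gamma_x$, with $\gamma_x\in K(T_r)^\times$ and $\gamma_{-e_p}=1$ for $p\in P'$. Then
\begin{equation}\label{eq:gamma}
\gamma_x\gamma_y/\gamma_{x+y}=g_{xy}^{x+y}\ \text{ is a polynomial of degree $d_{L_0}(x,y)$ with constant term $1$.}
\end{equation}

\emph{Step 2: the function $\gamma$.} If $|L_0|=1$, then $\gamma$ is a character by \eqref{eq:gamma}, so $\gamma=1$. Let $|L_0|\ge2$. For $q\in L_0$, the function $\gamma$ is multiplicative on the cone $\{x_q=m_{L_0}(x)\}$, and so agrees there with a character $\chi_q$ of $\Z^{P'}$. The lattice points common to the cones of $q$ and $q'$ generate the sublattice $\{x_q=x_{q'}\}$. Hence
\[
\chi_q(x)/\chi_{q'}(x)=g_{qq'}^{\,x_q-x_{q'}}\qquad\text{with }g_{qq'}=g_{q'q}\in K(T_r)^\times.
\]
For distinct $q,q',q''$, the integers $x_q-x_{q'}$ and $x_{q'}-x_{q''}$ can be prescribed independently, so $g_{qq'}=g_{q'q''}=g_{qq''}$. Thus all $g_{qq'}$ equal one element $g$, and $\gamma_xg^{-m_{L_0}(x)}$ is a character. It is trivial on every $-e_p$, so $\gamma_x=g^{m_{L_0}(x)}$. Lemma \ref{l:sets}(3) provides a pair with $d_{L_0}(x,y)=1$, and then \eqref{eq:gamma} shows that $g=1+aT_r$ with $a\in K^\times$.

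\emph{Step 3: the product formula.} The induction hypothesis for $A'$ supplies elements $f'_L\in A'$. If $S_L=\{r\}$, put $f'_L=1$. Define $f_L=f'_L$ for $L\ne L_0$, and $f_{L_0}=gf'_{L_0}$ if $L_0\in\cL$. By Steps 1 and 2,
\begin{equation}\label{eq:pf}
\theta_x=T^{-x}\prod_{L\in\cL}f_L^{\,m_L(x)}\qquad(x\in\Z^P),
\end{equation}
so \eqref{eq:prod} holds. Moreover,
\[
f_L=\sum_{F\in\cF_L,\ r\notin F}b_{L,F}\,\theta_{-\one_F},\qquad b_{L,F}\in K(T_r),
\]
where $b_{L,\emptyset}$ equals $g$ if $L=L_0$ and equals $1$ otherwise.

\emph{Step 4: the $b_{L,F}$ are polynomials.} Fix $L$. Choose distinct $q,q'\in L$, with $q\notin L_0$ if $L\not\subseteq L_0$. Take $x,y$ from Lemma \ref{l:sets}(3); we may set $x_r=y_r=0$. By \eqref{eq:prod},
\[
\theta_x\theta_y=\Bigl(\sum_Fb_{L,F}\,\theta_{x+y-\one_F}\Bigr)\prod_{\{q,q'\}\subseteq L'\subsetneq L}f_{L'}.
\]
By the choice of $q$, no $L'$ in the product equals $L_0$. So each $f_{L'}$ is $1$ plus a combination of elements $\theta_{-\one_{F'}}$ with $\emptyset\ne F'\subseteq D_{L'}$. These sets $F'$ miss $D_L$ by Lemma \ref{l:sets}(2). By (A) for $A'$, a product involving such an element contains only $\theta_z$ with $z_p<x_p+y_p$ for some $p\notin D_L$. It cannot contribute to $\theta_{x+y-\one_F}$. Therefore $b_{L,F}=g_{xy}^{x+y-\one_F}\in K[T_r]$, and $f_L\in A$.

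\emph{Step 5: the support of $f_L$.} Apply $\nu$ to \eqref{eq:pf} and compare with \eqref{eq:phi}. This gives $\sum_Lm_L(x)(\nu(f_L)-\omega_L)=0$ for all $x$. By Lemma \ref{l:sets}(3), the sum of $\nu(f_{L'})-\omega_{L'}$ over $\{q,q'\}\subseteq L'\subseteq L$ is zero. Induction on $|L|$ yields $\nu(f_L)=\omega_L$. By Lemma \ref{l:omega}, $f_L=\sum_{F\in\cF_L}c_{L,F}\theta_{-\one_F}$ with all $c_{L,F}\in K^\times$, and $c_{L,\emptyset}=b_{L,\emptyset}(0)=1$.

Finally, the $T_p$ are algebraically independent, since $\nu_v(T_p)=-v_p$ for generic $v$ with negative entries. Thus the basis of $A$ is given by \eqref{eq:def}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
Parts (1) and (2) follow from Propositions \ref{p:basis}, \ref{p:exist} and \ref{p:class}.

(3) Both bases are normalized, so by Proposition \ref{p:basis} an isomorphism $A_c\to A_{c'}$ has the form $\theta_x\mapsto t^{-x}\theta'_x$. By \eqref{eq:prod}, Lemma \ref{l:sets}(3) and induction on $|L|$, it sends $f_L$ to $f'_L$. This is the stated relation between $c$ and $c'$. Conversely, under that relation $T_p\mapsto t_pT_p$ is an isomorphism. The initial segments of a linear extension of $D_L$ belong to $\cF_L$. Hence the vectors $\one_F$ span the coordinate sublattice of $\bigcup_LD_L$, which gives the formula for $\delta$.

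(4) The initial segments also show that $\cF_L$ has a member of each size from $0$ to $|D_L|$. So $\delta=0$ if and only if the $D_L$ are pairwise disjoint and no $\cF_L$ has two members of the same size.

Let $p\ne p'$ be branched with $L(p)=L(p')$. Descend from $p$ along unique lower covers until some $S_L$ is reached. The elements visited form a member of $\cF_L$, and replacing $p$ by $p'$ gives another one. So $\delta>0$.

Conversely, assume injectivity, and list $D_L$ along a linear extension as $p_1,p_2,\dots$. Then $S_L=\{p_1\}$. Inductively, $L(p_{i+1})$ is a nonempty antichain in the chain $p_1\lessdot\dots\lessdot p_i$, and injectivity forces $L(p_{i+1})=\{p_i\}$. Thus $\cF_L$ consists of the initial segments. Also $L$ is recovered by descending from any element of $D_L$, so the $D_L$ are disjoint.
\end{proof}

\begin{rem}
The poset $\hat0\lessdot q_1,q_2\lessdot p\lessdot r\lessdot\hat1$ satisfies $(\spadesuit)$. In each of its detropicalizations, $\theta_{e_{q_1}}\theta_{-e_{q_1}}$ has the three terms $1$, $\theta_{-e_p}$ and $\theta_{-e_p-e_r}$. The last one is forced by the chart $C=\{p,r\}$, and it is absent from the presentation in the introduction of \cite{FH}. That presentation therefore needs the extra assumption that $D_L=S_L$ for all $L$. The assumption holds for Gelfand--Tsetlin posets, the cases worked out in \cite{FH}.
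\end{rem}

\section{Compactifications and Cox rings}\label{s:comp}

The marked poset is still arbitrary. Take positive integers $a_p$ $(p\in P)$ and $b_p$ $(p\in P^\top)$ such that $b_p\le a_{p'}$ whenever $p\in L(p')\cap P^\top$, and set
\[
\Delta=\{x\in\R^P\mid\alpha_p(x)\ge-a_p\ (p\in P),\ \ x_p\le b_p\ (p\in P^\top)\}.
\]
One can always take all $a_p,b_p$ equal to $1$. Under $(\dagger)$, the polytope $\hD$ has this form, where $a_p$ and $b_p$ are the increments of $(u,\lambda)$ just below and just above $p$. Define $R_c$ and $X_c$ by \eqref{eq:X} with $\Delta$ in place of $\hD$. By (A), $R_c$ is a ring. Since $0$ is interior to $\Delta$, the open set $\{\tau\ne0\}\subset X_c$ is $\Spec A_c$.

\subsection{Toric degenerations}\label{ss:deg}

We use the Rees construction as in \cite{And, EHM}; no strict dual is needed. Fix $C$, and let $v_p=1$ for $p\in C$ and $v_p=-1$ otherwise. By (A), every $\theta_z$ in $\theta_x\theta_y$ has $\varphi_v(z)\ge\varphi_v(x)+\varphi_v(y)$, with equality only for $z=x+_Cy$. Hence the free $\Bbbk[s]$-module on the elements $\theta_x\tau^ks^{-\varphi_v(x)}$, $x\in k\Delta\cap\Z^P$, is an algebra. Its fibers over $s\ne0$ are $R_c$. By (B), after rescaling the basis, its fiber over $0$ is the semigroup ring of the cone over $\mu_C(\Delta)$. It is finitely generated by the graded Nakayama lemma, so its $\Proj$ is the required flat family.

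Now take a generic $v$ with $C(v)=C$, and send $f\ne0$ to $\mu_C(x)$, where $\theta_x$ is the $\varphi_v$-lowest term of $f$. This is a valuation with values in $\Z^P$, ordered by $v$. Its values on the degree $k$ part of $R_c$ are the lattice points of $k\mu_C(\Delta)$. So its Newton--Okounkov body is $\mu_C(\Delta)$.

\subsection{Cox rings}\label{ss:cox}

Consider partitions of the sets $S_L$ into blocks $B$ for which
\[
f_L=\prod_{B\subseteq S_L}f_B,\qquad f_B\in A_c,\qquad \nu(f_B)=\omega_B.
\]
The trivial partitions qualify. Fix a choice $\cB$ with the largest number of blocks. By Lemma \ref{l:omega}, $f_B=\sum_{F\in\cF(B)}c_{B,F}\theta_{-\one_F}$ with all $c_{B,F}\ne0$, and we scale so that $c_{B,\emptyset}=1$. If $p,p'\in S_L$ lie in different blocks, then comparing coefficients by (A) gives $c_{L,\{p,p'\}}=c_{L,\{p\}}c_{L,\{p'\}}$. So $\cB=\{S_L\}_{L\in\cL}$ for general $c$.

Define a directed graph $\Gamma$ on $P\sqcup\{*\}\sqcup\cB$. Its arrows, named by variables, are:
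\begin{itemize}
\item $Y_{q,B}\colon q\to B$ for $q\in L(B)$;
\item $Z_p\colon B\to p$ if $p\in B$, and $Z_p\colon q\to p$ if $L(p)=\{q\}$;
\item $W_p\colon p\to*$ for $p\in P^\top$.
\end{itemize}
Let $E$ be the set of arrows, and write $\zeta^{\mathbf a}$ for the monomial with exponent $\mathbf a\in\Z^E$. For $\xi=(x,(\xi_B))\in\Z^{P\sqcup\cB}$, with $\xi_*=0$, let $\partial\xi\in\Z^E$ assign to each arrow the value of $\xi$ at its head minus the value at its tail. We grade the variables by
\[
N=\Z^E/\operatorname{im}\partial=H^1(\Gamma,\Z).
\]
This group is free of rank $|P^\top|+\sum_B(|L(B)|-1)$. The graph $\Gamma$ is strongly connected, so a sum of directed cycles gives a linear form on $N$ that is positive on all variables. Let $\cR$ be the quotient of $\Bbbk[Y,Z,W]$ by the homogeneous equations
\begin{equation}\label{eq:cox}
\prod_{q\in L(B)}Y_{q,B}=H_B\qquad(B\in\cB),
\end{equation}
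where
\[
H_B=\sum_{F\in\cF(B)}c_{B,F}\prod_{p\in B\setminus F}Z_p\prod_{\substack{p\notin F\\L(p)\subseteq F}}Z_p\prod_{\substack{q\in F\cap L(B')\\L(B')\not\subseteq F}}Y_{q,B'}\prod_{p\in F\cap P^\top}W_p .
\]
Equations of this shape for a single mutation occur in \cite{Pet, Oda}. Put $Z^B=\prod_{p\in B}Z_p$ and $\tilde x=(x,(m_{L(B)}(x))_B)$. Then the left side of \eqref{eq:cox} is $Z^B\zeta^{\partial e_B}$, and the monomial indexed by $F$ is $Z^B\zeta^{\partial\tilde x}$ with $x=-\one_F$.

Order the blocks as $B_1,B_2,\dots$ with $h(L(B_i))$ weakly decreasing. By Lemma \ref{l:sets}(1), the variables $Y_{q,B_i}$ and $Z_p$ $(p\in B_i)$ occur in no earlier equation, and $H_{B_i}$ is free of the $Y_{q,B_i}$. So $\cR$ is built from $\cR^{(0)}=\Bbbk[Z,W]$ by the steps
\[
\cR^{(i)}=\cR^{(i-1)}[Y_{q,B_i}\mid q\in L(B_i)]\Big/\Bigl(\prod_qY_{q,B_i}-H_{B_i}\Bigr).
\]
Each step is a free module extension. Consequently $\cR$ is a complete intersection, and it has a basis of \emph{standard} monomials, those divisible by no left side of \eqref{eq:cox}.

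\begin{lem}\label{l:pieces}
Let $\mathbf a\in\Z^E$ have entries $0,a'_p,b'_p$ at $Y_{q,B},Z_p,W_p$, respectively. Then $\zeta^{\mathbf a+\partial\xi}\mapsto T^{-x}\prod_Bf_B^{\xi_B}$ defines an isomorphism
\[
\cR_{[\mathbf a]}\simeq\Span\{\theta_x\mid\alpha_p(x)\ge-a'_p\ (p\in P),\ x_p\le b'_p\ (p\in P^\top)\}.
\]
These isomorphisms are compatible with multiplication.
\end{lem}

\begin{proof}
Monomial multiples of \eqref{eq:cox} are sent to multiples of the identity $f_B=\sum c_{B,F}\theta_{-\one_F}$, so the map is well defined. The standard monomials of degree $[\mathbf a]$ are those with $\xi=\tilde x$ for $x$ satisfying the stated inequalities. They are sent to the $\theta_x$.
\end{proof}

\begin{prop}\label{p:ufd}
The ring $\cR$ is a UFD in which the variables are pairwise non-associated primes.
\end{prop}

\begin{proof}
Assume the statement for $\cR^{(i-1)}$, and put $B=B_i$. We first show that $H_B$ is irreducible in $\cR^{(i-1)}$. This ring is a polynomial ring in the $Z_p$ $(p\in B)$ over a subring. The element $H_B$ has degree one in each of them, and the coefficient of $Z^B$ is $1$. So a proper factorization can be written as $H_B=H'H''$, where $B=B'\sqcup B''$ with both parts nonempty, and $H',H''$ have leading terms $Z^{B'},Z^{B''}$. Factors of a homogeneous element are homogeneous, so Lemma \ref{l:pieces} turns this into $f_B=f'f''$.

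Every $\theta_x$ occurring in $f'$ satisfies $\alpha_p(x)\ge-(\one_{B'})_p$ on $P$ and $x_p\le0$ on $P^\top$. Since $L(B')=L(B'')$, each $q\in P\setminus P^\top$ lies in $L(p)$ for some $p\notin B'$, and then $x_q\le x_p$. Hence $x_p\le0$ for all $p$. Lemma \ref{l:omega} gives $\nu(f')\ge\omega_{B'}$, and likewise $\nu(f'')\ge\omega_{B''}$. Both are equalities, because $\nu(f_B)=\omega_{B'}+\omega_{B''}$. This contradicts the maximality of $\cB$.

Thus $H_B$ is prime. Its constant term in the $Z_p$ $(p\in B)$ is a nonzero combination of standard monomials, so $H_B$ is associated to no variable.

If $S$ is a domain and $0\ne H\in S$, then $S[Y_1,\dots,Y_j]/(Y_1\cdots Y_j-H)$ is a domain, since it embeds in $S[Y_2^{\pm1},\dots,Y_j^{\pm1}]$. Applying this to $\cR^{(i-1)}$ and to its quotients by variables shows that $\cR^{(i)}$ is a domain in which the old variables remain prime. The quotient by $Y_{q,B}$ is a polynomial ring over $\cR^{(i-1)}/(H_B)$, so $Y_{q,B}$ is prime. In the quotient by any one variable, all other variables are nonzero. Inverting all $Y_{q,B}$ but one gives a Laurent polynomial ring over a UFD. So $\cR^{(i)}$ is a UFD by Nagata's criterion \cite[Theorem 20.2]{Mat}.
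\end{proof}

We use the following form of the construction of varieties from bunched rings \cite[Sections 3.1.2 and 3.2.1]{ADHL}. Let a UFD $\cR$ be graded by a lattice $N$ and generated over $\Bbbk$ by finitely many pairwise non-associated homogeneous primes, whose degrees lie in an open half-space. Let $\eta\in N$. Suppose that, after omitting any one generator, the remaining degrees generate $N$ as a group and span a cone containing $\eta$ in its interior. Then $\Proj\bigoplus_{k\geq0}\cR_{k\eta}$ is a normal projective variety with class group $N$ and Cox ring $\cR$, and the generators cut out distinct prime divisors.

\begin{thm}\label{t:cox}
The variety $X_c$ is normal and projective, with class group $N$ and Cox ring $\cR$.
\end{thm}

\begin{proof}
Let $\mathbf a$ have entries $0,a_p,b_p$, and let $\eta=[\mathbf a]$. By Lemma \ref{l:pieces}, $R_c=\bigoplus_k\cR_{k\eta}$. The graph $\Gamma$ has no loops, so the degree of each variable is an integral combination of the others. It remains to find, for each arrow, a real $\xi$ such that $\mathbf a+\partial\xi$ vanishes at that arrow and is positive elsewhere.
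\begin{itemize}
\item For $Z_p$, start from $x=0$ and $\xi_B=1/4$ for all $B$, and decrease $x_p$. This works because $Z_p$ is the only arrow into $p$.
\item For $Y_{q,B}$, take a small $x$ whose maximum on $L(B)$ is attained only at $q$. Put $\xi_B=x_q$, and $\xi_{B'}=1/4$ for $B'\ne B$.
\item For $W_p$, take $x_p=b_p$, $x_{p'}=1/2$ for $p'\ne p$, and $\xi_B=m_{L(B)}(x)+1/4$. Here we use $b_p\le a_{p'}$ for $p\in L(p')$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
By Section \ref{ss:deg} and Theorem \ref{t:cox}, only the assertions about toric varieties remain. If the linear parts of \eqref{eq:cox} are independent, then the positively graded ring $\cR$ is a polynomial ring in homogeneous variables, so $X_c$ is toric. Otherwise $\Spec\cR$ is singular at the origin, whereas the Cox ring of a projective toric variety is a polynomial ring.

If all blocks are singletons, then \eqref{eq:cox} eliminates the $Z_p$ with $\{p\}\in\cB$ one after another. The monomials of degree $k\eta$ in the remaining variables are the $\zeta^{k\mathbf a+\partial\xi}$ with $\xi_{\{p\}}=x_p+ka_p$ and $x\in k\Delta\cap\Z^P$. So $R_c$ is the semigroup ring of the cone over $\Delta$. Under $(\spadesuit)$, two elements of one $S_L$ would lie in the same zigzag. A zigzag has no cycle and at most one marked element, so $|S_L|=1$.
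\end{proof}

\begin{ex}\label{ex:moduli}
Let $\Pi$ be $\hat0\lessdot q_1,q_2\lessdot p_1,\dots,p_s\lessdot\hat1$ with $s\ge3$. Then $\delta=2^s-s-1$. For general $c$, the Cox ring has the single equation $Y_1Y_2=H$, where $H$ is a general multilinear form in the pairs $(Z_{p_i},W_{p_i})$. So $X_c$ is not toric. The graded pieces of $\cR$ containing variables are the $s+2$ planes $\langle Z_{q_j},Y_j\rangle$ and $\langle Z_{p_i},W_{p_i}\rangle$. An isomorphism $X_c\simeq X_{c'}$ induces an isomorphism of Cox rings that permutes these planes, and so identifies the two forms under $\mathrm{GL}_2^s\rtimes\mathfrak S_s$. Hence the varieties $X_c$, of dimension $s+2$, have at least $2^s-3s-1$ moduli.
\end{ex}

\subsection{Factoriality and nonsingularity}\label{ss:ufd}

\begin{proof}[Proof of Theorem \ref{t:2}]
Take all $a_p,b_p$ equal to $1$. Since $\tau$ corresponds to $\zeta^{\mathbf a}$, the variety $\Spec A_c$ is the complement in $X_c$ of the divisors of the $Z_p$ and $W_p$. Its class group is therefore $H^1(\Gamma_\cB,\Z)$, where $\Gamma_\cB$ is the graph of the arrows $Y_{q,B}$. This graph contains a copy of $\Gamma_\Pi$, and equals $\Gamma_\Pi$ for general $c$. The assertions on factoriality follow. For the others, let $\widehat U\subset\Spec\cR$ be the open set where all $Z_p$ and $W_p$ are nonzero.

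Suppose that $\Gamma_\Pi$ is a forest and $\cB=\{S_L\}$. The degrees of the $Z_p$ and $W_p$ then generate $N$, so $\widehat U$ is the product of $\Spec A_c$ with a torus. Let all coefficients in \eqref{eq:cox} vary in $\Bbbk^\times$, including the $c_{B,\emptyset}$. The total space of the resulting family of schemes $\widehat U$ is smooth, because the equations can be solved for the $c_{B,\emptyset}$. By generic smoothness, its general fiber is smooth. Rescaling one $Y_{q,B}$ for each $B$ restores $c_{B,\emptyset}=1$. So $\Spec A_c$ is nonsingular for general $c$.

Suppose that $\Pi$ is graded and that $\Gamma_\Pi$ has a simple cycle. Lift it to a cycle of $\Gamma_\cB$ through blocks $B^1,\dots,B^j$. It passes through $*$ at most once, so these blocks lie in one rank. The equations of the blocks of higher rank define an irreducible variety and do not involve the $Z_p$ with $p\in B^i$. At a general point of it, $H_{B^i}$ becomes a polynomial in these $Z_p$ with leading term $Z^{B^i}$ and nonzero constant term. It therefore has a zero with all $Z_p\neq0$. Choose such zeros, put $Y_{q,B^i}=0$, and solve the remaining equations successively for the remaining $Y_{q,B}$.

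We obtain a point of $\widehat U$ at which all variables on the cycle vanish. The cycle is a nonzero element of $H_1(\Gamma,\Z)=\operatorname{Hom}(N,\Z)$, and the corresponding one-parameter subgroup of $\Spec\Bbbk[N]$ fixes this point. But $\Spec\Bbbk[N]$ acts freely over the smooth locus of $X_c$ \cite[Section 1.6.1]{ADHL}. So $\Spec A_c$ is singular.
\end{proof}

\section{Case of Gelfand--Tsetlin posets}\label{s:GT}

In the notation of \cite{FH}, the unmarked elements are the $q_{i,j}$ with $1\le j\le n$ and $i+2j\le2n+1$, subject to $i\ge1$ in type $C$ and to $i+j\ge n+1$ in type $A$. If $q_{i,j}$ is branched, it covers the unmarked element $q_{i-1,j}$ and the possibly marked element $q_{i-1,j+1}$. So $p\mapsto L(p)$ is injective on branched elements, and Theorem \ref{t:4}(1) follows from Theorems \ref{t:1}(4) and \ref{t:3}(3).

For part (2), we show that one of the conifold strata of the Gelfand--Tsetlin toric variety (cf.\ \cite{BCKS}) cannot be smoothed. The tool is the standard principle that the leading term of a smoothing is a section of the sheaf $\mathcal T^1$ of first-order deformations; compare \cite{Fri}.

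\begin{lem}\label{l:T1}
Consider a flat, separated, $\mathbb G_m^j$-equivariant family of finite type over $\Bbbk[s_1,\dots,s_j]$. Let $U_i=\{Q_i=0\}\times V_i$ be invariant affine open subsets of the fiber over $0$. Here $Q_i$ is a nondegenerate quadratic form, $V_i$ is the product of an affine space and a torus, and $Q_i$ and all coordinates are homogeneous.
\begin{enumerate}
\item In suitable homogeneous lifts of the coordinates, the formal deformation of $U_i$ has the equation $Q_i=h_i$, where $h_i\in\Bbbk[V_i][[s]]$ has the weight of $Q_i$.
\item For any such lifts, let $s^\gamma$ be minimal under divisibility among the monomials occurring in the $h_i$. Then its coefficients, viewed in $\Bbbk[V_i]=\mathcal T^1(U_i)$, glue to a section of $\mathcal T^1$ on $\bigcup U_i$.
\end{enumerate}
\end{lem}

\begin{proof}
By flatness the deformation is a hypersurface. Completing squares order by order gives (1).

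For (2), work modulo all monomials not dividing $s^\gamma$. The deformation of $U_i$ is then trivial modulo $s^\gamma$. The liftings of the trivial deformation form a torsor under $\mathcal T^1(U_i)$, and the coefficient of $s^\gamma$ is the difference between our lifting and the trivial one. On an overlap, two trivializations differ by the exponential of a nilpotent derivation. This automorphism extends to the trivial lifting, so the two differences agree.
\end{proof}

In our applications, the torus with character lattice $\Z^P$ acts on the fiber over $0$, and the $V_i$ are open subsets of one toric variety. A character $\chi^w\in\Bbbk[V_i]$ has \emph{degree} $w-\deg Q_i\in\Z^P$ as a section of $\mathcal T^1$. A degree occurring in a glued section occurs on every $U_i$.

\begin{proof}[Proof of Theorem \ref{t:4}(2)]
Since $n\ge7$, the elements $q_{n-3+i+j,\,4-j}$ with $0\le i,j\le3$ form a $4\times4$ grid of unmarked elements. Let $b\lessdot q,q'\lessdot t$ be its central square. All neighbors of the square lie in the grid, and none is adjacent to two of its vertices. For a cover relation $e=(p\lessdot p')$ put $\partial_e(x)=x_{p'}-x_p$, with marked coordinates equal to $0$. The polytope $\hD$ is defined by lower bounds on the $\partial_e$.

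\emph{Step 1: signs.} Let $v$ and $v'$ be the coefficient vectors of $l_\emptyset$ and $l_{\{t\}}$. Take $p\in\{b,t\}$, and let $x,y$ be the unit vectors of the two elements of $L(p)$. For $C\subseteq\{b,t\}$, the sum $x+_Cy$ is $x+y-e_p$ if $p\in C$, and $x+y$ otherwise. So both occur in $\theta_{k,x}\theta_{k,y}$ for large $k$. The hypothesis for $C=\emptyset$ and $C=\{t\}$ then gives
\[
v_b<0,\qquad v'_b<0,\qquad \kappa_1\coloneqq-v_t>0,\qquad \kappa_2\coloneqq v'_t>0 .
\]

\emph{Step 2: a family over the plane.} Rescale the basis so that the coefficients of the terms $x+_\emptyset y$ are $1$. Put $\ell=(l_\emptyset,\,l_{\{t\}}\mu_{\{t\}})$. The free $\Bbbk[s_1,s_2]$-module on the elements $\tilde\theta_{k,x}=\theta_{k,x}s^{-\ell(x)}$ is an algebra. It is graded by giving $\tilde\theta_{k,x}$ the weight $\ell(x)$ and $s^\gamma$ the weight $-\gamma$. Modulo $s_1$, we have
\[
\tilde\theta_{k,x}\tilde\theta_{k',y}=s_2^{\kappa_2\,d_{\{q,q'\}}(x,y)}\,\tilde\theta_{k+k',x+y}.
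\]
As in Section \ref{ss:deg}, we obtain a flat projective equivariant family over $\mathbb A^2$ with general fiber $\Proj R$. The fiber over $(0,1)$ is the toric variety of $\hD$. The fiber over $(0,0)$ is the union of the toric varieties of the two halves of $\hD$ cut out by $x_q=x_{q'}$.

Let $\Phi$ be the face of $\hD$ on which the four inequalities of the square are equalities. Moving $u_b$ and $u_t$ to $u_q$ gives a point at which only these four are equalities, so $\Phi$ has codimension $3$. Let $\xi_1,\dots,\xi_4$ be the characters of $e_t+e_q$, $e_t+e_{q'}$, $e_t$ and $e_t+e_q+e_{q'}$. Modulo $s_1$, the affine chart of $\Phi$ is $\{\xi_1\xi_2=s_2^{\kappa_2}\xi_3\xi_4\}\times V$, with $V$ a torus. Completing squares in $\xi_1,\xi_2$ order by order in $s_1$, we write the family on this chart as a homogeneous equation
\begin{equation}\label{eq:h}
\xi_1\xi_2=h,\qquad h\in\Bbbk[V][\xi_3,\xi_4,s_2][[s_1]],\qquad h\equiv s_2^{\kappa_2}\xi_3\xi_4\pmod{s_1}.
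\end{equation}

\emph{Step 3: $h$ lies in $(s_1^{\kappa_1},s_2^{\kappa_2})$.} The cut $\hD\cap\{x_q=x_{q'}\}$ is the translated marked order polytope of the graded poset obtained by identifying $q$ with $q'$. Each cover relation $e$ with an unmarked end defines a facet of it. To see this, start from $u$, bring the two ends of $e$ to a common value between their original values, and push the other unmarked elements of these two ranks slightly away from that value. The two relations below $t$ define the same facet, as do the two above $b$, and the remaining inequalities stay distinct. Over $(0,0)$, the charts of these facets are as follows.
\begin{itemize}
\item If $e$ is not in the square, the tangent cone of $\hD$ is $\{\partial_e\ge0\}$. The chart has $Q=\chi^w\chi^{-w}$, where $\partial_e(w)=0$ and $w_q-w_{q'}=1$. The degrees $\rho$ of $\mathcal T^1$ satisfy $\partial_e(\rho)\ge0$.
\item For the facet at $t$, we have $Q=\chi^{e_t+e_q}\chi^{e_t+e_{q'}}$, and the degrees satisfy $\rho_t-\rho_q\ge-1$.
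\item For the facet at $b$, we have $Q=\chi^{-e_b-e_q}\chi^{-e_b-e_{q'}}$, and the degrees satisfy $\rho_q-\rho_b\ge-1$.
\end{itemize}
Apply Lemma \ref{l:T1} to these charts together with \eqref{eq:h}. Let $s^\gamma$ be a minimal monomial, and let $\rho$ be a degree occurring in its section. Every unmarked element other than $b,t$ has an upper cover and a lower cover outside $\{b,t\}$. So it lies on a saturated chain between marked elements that avoids $b$ and $t$. The inequalities above therefore force $\rho_p=0$ for $p\ne b,t$, and then
\[
\rho\in\{0,\ -e_t,\ e_b,\ e_b-e_t\}.
\]
Homogeneity gives $\gamma=(\langle v,\rho\rangle,\ \langle v',\rho\rangle+\kappa_2)$. In the four cases, this is
\[
(0,\kappa_2),\qquad(\kappa_1,0),\qquad(v_b,\ v'_b+\kappa_2),\qquad(v_b+\kappa_1,\ v'_b).
\]
The last two have a negative entry and cannot occur. This proves the claim.

Modulo $s_1^{\kappa_1}$, we can now divide $h$ by $s_2^{\kappa_2}$ and complete squares in $\xi_3,\xi_4$. This gives a homogeneous equation
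\begin{equation}\label{eq:eps}
\xi_1\xi_2=s_2^{\kappa_2}(\xi_3\xi_4+\epsilon),\qquad \epsilon\in\Bbbk[V][s_1,s_2]/(s_1^{\kappa_1}).
\end{equation}

\emph{Step 4: the line $s_2=1$.} Let $t\lessdot t'$. The grid contains a chain of length two from $q$ or $q'$ to $t'$ that avoids $t$. So this relation defines a face of $\Phi$ of codimension at least two. The same holds for the relations below $b$. Distinct remaining inequalities define distinct faces of $\Phi$ whenever they define facets, since no neighbor is adjacent to two vertices of the square. Hence each facet of $\Phi$ lies on exactly one further facet of $\hD$, given by a relation $e$ involving neither $b$ nor $t$.

In the fiber over $(0,1)$, the chart of such a facet is the product of the quadric cone of rank four, a line and a torus. The degrees $\rho$ of $\mathcal T^1$ on it have $\partial_e(\rho)\ge0$, and take the value $-1$ on the four relations of the square. If $\rho$ occurs on all these charts, then $\rho-(e_b-e_t)$ lies in the recession cone of the polytope $\Phi$. So $\rho=e_b-e_t$.

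Suppose that $\Proj R$ is nonsingular. Apply Lemma \ref{l:T1} over the line $s_2=1$ to the charts of $\Phi$ and its facets, using on the chart of $\Phi$ lifts that extend those of \eqref{eq:eps}. The relative singular scheme is supported over $s_1=0$, so it is annihilated by a power of $s_1$. Hence the $h_i$ are nonzero. By the previous paragraph, their leading coefficient has degree $e_b-e_t$. By homogeneity, its order in $s_1$ is $v_b+\kappa_1<\kappa_1$.

This term is therefore visible in \eqref{eq:eps}. That is, $s_2^{\kappa_2}\epsilon$ contains a monomial $\chi^ws^\gamma$ with $w=e_b+e_q+e_{q'}+e_t$. Homogeneity of \eqref{eq:eps} gives
\[
\gamma=\ell(w)-\ell(e_t+e_q)-\ell(e_t+e_{q'})=(v_b+\kappa_1,\ v'_b).
\]
Since $v'_b<0$, this is a contradiction.
\end{proof}

\begin{rem}\label{r:enlarge}
Let $\M'$ be a finite polyptych lattice obtained from $\M$ by adding charts. Suppose that $\M'$ has a strict dual and that $\hD$ is a PL polytope in it, in the sense of \cite{EHM}. Take a detropicalization of $\M'$ with a convex adapted basis indexed by $\M'$. The points of $\M'$ that are linear in the chart $C$ form a full-dimensional cone, and any integral point $l_C$ in its interior satisfies the hypothesis of Theorem \ref{t:4}(2). So for $n\ge7$, the compactification associated with $\hD$ is singular.
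\end{rem}

\end{document}
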